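\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{define}{Definition}
\newtheorem{asm}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{RK}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Global Observability and Sparsest Data Attacks in AC Power Networks with Arbitrary Meter Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question of when meter readings determine the state of a power network is studied under the exact AC model. The placement of complex power flow and injection meters, voltmeters, Phasor Measurement Units (PMUs) and zero injection buses is arbitrary. It is shown that the state is unique among \emph{all} voltage vectors, for almost all line parameters and operating points, if and only if the network has no nontrivial \emph{stable splitting}. This is a partition of the buses that obeys two counting inequalities. The condition is decided in polynomial time, and the same computation tells a finite ambiguity from a continuum. The minimum sparsity of unobservable false data attacks in the AC model is then found exactly and in polynomial time, provided that there are no zero injection constraints and every fully metered bus has a voltage meter. It is never below the DC value minus one, and it can exceed the DC value by an amount proportional to the size of the network.
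\end{abstract}

\section{Introduction}
A system operator infers the bus voltages of a grid from a limited set of meters. If two states produce the same readings, no estimator can separate them. If their readings differ at only a few meters, an attacker who corrupts those meters can pass off one state as the other without raising an alarm \cite{Liu}. Observability and security against such attacks therefore rest on one question: for which meter placements do the readings determine the state?

For linearized models the answer is classical. Krumpholz, Clements and Davis characterized observability through spanning trees \cite{KCD}, and their topological test remains standard \cite{AE}. Kosut \emph{et al.} used it to find a smallest unobservable data attack in polynomial time \cite{Kosut}. With specified line parameters and a specified target meter, the problem is NP-hard \cite{Hend}. Zhao, Goldsmith and Poor \cite{ZGP} considered physical injection attacks observed by PMUs. They showed that, for generic reactances, feasibility and minimum sparsity are governed by the topology alone. All of these results use the DC or decoupled approximation.

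The actual measurement equations are quadratic, and much less is known about them. Graph conditions for a Jacobian to have full rank \cite{Bhela,Katanic} concern the neighborhood of a given state. Convex relaxations recover the state for particular placements, such as voltmeters at all buses together with flow meters on a spanning tree, under angle conditions \cite{ZML}. Redundant measurements push spurious solutions of the least squares problem away from the true state \cite{ZLB}, and the feasible readings of a full set of flow meters have recently been described by cycle equations \cite{Li}. AC attacks have been constructed by a graph procedure \cite{Hug} and by semidefinite relaxation \cite{Jin}. To our knowledge, there has been no necessary and sufficient condition for uniqueness of the AC state under a general placement, and no efficient exact method for the sparsest AC data attack.

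In this paper, we give both, taking the generic viewpoint of \cite{ZGP}. We first rewrite the AC equations, without approximation, as DC equations with complex weights and one nonlinear term per meter. We then prove that the ratio of two indistinguishable states has level sets of a special combinatorial type, which we call a stable splitting. Conversely, every nontrivial stable splitting gives rise to indistinguishable states on an open set of parameters. This yields a polynomial time test for global observability. One consequence is that the usual design rule of avoiding critical measurements guarantees global uniqueness. Finally, we derive a formula for the minimum sparsity of data attacks and evaluate it by submodular minimization.

Several ideas come from elsewhere. That a power reading becomes linear once the voltage magnitude is known underlies linear state estimators \cite{Jovicic}. The passage from local to global uniqueness by counting has a model in graph rigidity \cite{Hendrickson,JJ}, and our use of degree modulo two follows Hendrickson \cite{Hendrickson}. When all buses have voltmeters, the problem is a structured form of phase retrieval, whose unstructured generic case is treated in \cite{BCE}.

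Section \ref{secform} sets up the model and the change of variables. Section \ref{secfeas} characterizes global observability, and with it the feasibility of attacks on a given set of meters. Section \ref{secmin} solves the minimum sparsity problem. Examples are given in Section \ref{secex} and conclusions in Section \ref{secconc}. Four lemmas are proved in the appendices.

\section{Problem formulation}\label{secform}
\subsection{Power network model}
The network is a connected graph with a set $\mc N$ of $N\ge2$ buses and $L$ lines. A line $l$ joining buses $i$ and $k$ has two \emph{terminals}, $(l,i)$ and $(l,k)$. In the standard $\pi$ model, the current entering the line at $(l,i)$ is
\[
I_{l,i}(V)=y_l(V_i-V_k)+\jj b_lV_i ,
\]
where $y_l\in\C$ is the series admittance and $b_l\in\R$ is half the charging susceptance. A set $\mc Z\subsetneq\mc N$ of \emph{zero injection buses} is given. A \emph{state} is a vector $V\in(\C\setminus\{0\})^N$ with $\sum_l I_{l,i}(V)=0$ for all $i\in\mc Z$.

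The parameters of the problem are
\[
\omega=(y,b,V_{\mc N\setminus\mc Z}).
\]
The principal submatrix of the admittance matrix indexed by $\mc Z$ is nonsingular when $y>0$ and $b=0$ \cite[Lemma 3]{ZGP}, and then $\omega=(y,0,\one)$ gives $V=\one$. Hence, outside a proper real algebraic set, $\omega$ determines a state $V$ as a rational function. ``Almost every'' (a.e.) refers to Lebesgue measure. A statement that holds for a.e.\ $\omega$ thus holds with probability one under any joint density. We often use that a rational function which is nonzero at one point is nonzero a.e.

\subsection{Meter model and unobservable attacks}
A \emph{placement} consists of the following meters, with at most one of each kind at each location.
\begin{enumerate}
\item \emph{Voltage meters.} A voltmeter reads $|V_i|$, and a PMU reads $V_i$.
\item \emph{Power meters.} A power meter $m$ is located at a bus $i=i(m)$ and covers a set $T(m)$ of terminals at $i$. This set is a single terminal for a \emph{flow meter}, and all terminals at $i$ for an \emph{injection meter}. The reading is the complex power $V_i\overline{I_m(V)}$, where $I_m=\sum_{(l,i)\in T(m)}I_{l,i}$.
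\end{enumerate}
Active and reactive power are thus measured in pairs, as is customary in observability analysis \cite{AE}. A current phasor measured at a PMU bus is equivalent to a flow meter there. Each bus of $\mc Z$ carries an injection meter that reads zero, called a \emph{null meter}, and we also write $\mc Z$ for the set of these meters. We assume that there is at least one PMU. If there are only voltmeters, taking one of their buses as the angle reference has the same effect.

\begin{define}[Global observability]
A \emph{twin} of a state $V$ is a state $V'\ne V$ with the same readings. A placement is \emph{globally observable} if $V$ has no twin for a.e.\ $\omega$.
\end{define}

A data attack changes the readings of a set $A$ of power meters. It is \emph{unobservable} if the altered readings are those of a state $V'\neq V$. Such a $V'$ is a twin of $V$ for the placement with $A$ deleted. The injection attacks of \cite{ZGP} fit the same description, with the buses that the attacker cannot alter playing the role of injection meters.

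\begin{asm}\label{asm}
Every bus that has an injection meter and a flow meter at each of its terminals also has a voltage meter.
\end{asm}
For observability this is no restriction. At a bus that violates it, one flow reading is determined by the other readings, and that meter can be discarded. Assumption \ref{asm} is in force throughout, and it is preserved when power meters are deleted.

\subsection{Sparsest unobservable attacks}
Consider a globally observable placement whose voltage meters are secure. We define
\begin{itemize}
\item $\alpha$ as the least number of power meters whose deletion destroys global observability;
\item $\alpha_0$ as the least number of power meters after whose deletion $V$ has twins arbitrarily close to it, for a.e.\ $\omega$.
\end{itemize}
Thus $\alpha$ is the minimum sparsity of unobservable attacks of any size, and $\alpha_0$ is that of arbitrarily small ones.

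\subsection{Voltage ratios}
Fix $\omega$ and write a second voltage vector as $V'_i=c_iV_i$ with $c_i\ne0$. For a line $l=\{i,k\}$ and a power meter $m$ at $i$, put
\[
w_l=y_lV_iV_k,\qquad t_m=V_iI_m(V).
\]
Let $H=H(w)$ be the DC measurement matrix with weights $w$:
\[
(Hc)_m=\sum_{(l,i)\in T(m)}w_l(c_i-c_k).
\]
Finally, let $\varphi(z)=1/\bar z-z$. This function vanishes exactly when $|z|=1$.

\begin{lem}\label{lemratio}
The vector $V'$ is a state with the same readings as $V$ if and only if $c_i=1$ at all PMUs, $|c_i|=1$ at all voltmeters, and
\begin{equation}\label{ratio}
(Hc)_m=t_m\,\varphi(c_{i(m)})\quad\text{for every power meter }m .
\end{equation}
\end{lem}
\begin{proof}
With $i=i(m)$, direct expansion gives
\begin{equation}\label{ident}
(Hc)_m=V_iI_m(V')-c_iV_iI_m(V),
\end{equation}
in which the charging terms cancel. The reading of $m$ is unchanged if and only if $V_iI_m(V')=t_m/\bar c_i$. By \eqref{ident}, this is \eqref{ratio}. For a null meter $t_m=0$, and \eqref{ratio} says that $I_m(V')=0$.
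\end{proof}
A vector $c$ satisfying the conditions of Lemma \ref{lemratio} is called a \emph{solution}. Twins correspond to solutions $c\ne\one$.

\section{Feasibility condition: global observability}\label{secfeas}
\subsection{Stable splittings}
\begin{define}[Splitting]
A \emph{splitting} $P$ is a partition of $\mc N$ into \emph{islands}, each labeled \emph{rigid} or \emph{free}. All PMU buses must lie in one island, the \emph{root}, and every island containing a voltage meter must be rigid. The splitting is \emph{trivial} if it has only one island.
\end{define}
Islands need not be connected. One should think of the voltages in a free island as being multiplied by a common complex number, and of those in a rigid island as being rotated by a common angle. Accordingly, we put $\delta(W)=2$ for a free island $W$ and $\delta(W)=1$ for a rigid one. The \emph{splitting of a solution} $c$ consists of the level sets of $c$, with those on which $|c|=1$ labeled rigid.

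A power meter \emph{touches} the islands that contain an end of a line it covers. It is
\begin{itemize}
\item \emph{crossing} if it touches at least two islands;
\item \emph{linear} if it is null or is located in a rigid island, and \emph{nonlinear} otherwise;
\item \emph{active} if it is crossing or nonlinear.
\end{itemize}
For a set $B$ of power meters, let $n(B)$ be the number of islands touched by $B$, and let $\delta(B)$ be the sum of $\delta$ over these islands. We call $B$ \emph{sparse} if
\[
2|B'|\le\delta(B')-1\quad\text{for every nonempty }B'\subseteq B .
\]
Every meter of a sparse set is crossing.

\begin{define}[Stable splitting]
A splitting is \emph{stable} if
\begin{enumerate}
\item[(S1)] the set of active meters is sparse, and
\item[(S2)] every nonempty set $B$ of active linear meters satisfies $|B|\le n(B)-2$.
\end{enumerate}
\end{define}

Let $P$ have $n(P)$ islands, $r(P)$ rigid islands and $a(P)$ active meters. Define
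\[
d(P)=2n(P)-r(P)-1,\qquad \sigma(P)=2a(P)-d(P).
\]
To interpret these numbers, let $\Gamma_P$ be the set of vectors with nonzero entries that are constant on islands, have modulus one on rigid islands, and equal $1$ on the root. It is a manifold of real dimension $d(P)$. A vector $c\in\Gamma_P$ automatically satisfies the conditions of all voltage meters and all inactive power meters. So $\sigma(P)$, the \emph{surplus} of $P$, is the number of remaining real equations minus the number of unknowns. A stable splitting has $\sigma\le0$. The trivial splitting is stable and has $\sigma=0$.

We say that $Q$ is \emph{coarser} than $P$, and $P$ \emph{finer} than $Q$, if every island of $P$ lies in an island of $Q$ and every rigid island lies in a rigid one. Meters that are active in $Q$ are then active in $P$. Let $P_0$ be the finest of all splittings. Its root is the set of PMU buses, its other islands are single buses, and these are rigid only where there is a voltmeter.

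\medskip
\noindent\textbf{Algorithm 1 (merging islands).} Starting from a splitting, repeat the following until it is stable.
\begin{enumerate}
\item If (S2) fails, take an inclusion-minimal set $B$ that violates it. Replace the islands touched by $B$ with their union. Label the union rigid if one of them was rigid, and free otherwise.
\item If (S2) holds and (S1) fails, take an inclusion-minimal nonempty set $B$ of active meters with $2|B|\ge\delta(B)$. Replace the islands touched by $B$ with their union, labeled rigid.
\end{enumerate}

The next lemma is proved in Appendix \ref{appmerge}.

\begin{lem}\label{lemmerge}
Algorithm 1 runs in polynomial time. No step increases $\sigma$, and a step that decreases $r$ strictly decreases $\sigma$. The output $P^*$ obtained from $P_0$ is finer than every stable splitting, and it minimizes $\sigma$ over all splittings.
\end{lem}

\subsection{Main result}
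\begin{thm}\label{mainthm}
For every network and every placement, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $P^*$ is trivial. Then $V$ has no twin for a.e.\ $\omega$.
\item[(b)] $P^*$ is nontrivial and $\sigma(P^*)=0$. Then $V$ has finitely many twins for a.e.\ $\omega$, and at least one for all $\omega$ in a nonempty open set. Such an open set exists in every neighborhood of $(y,0,\one)$, for every $y$.
\item[(c)] $\sigma(P^*)<0$. Then, for a.e.\ $\omega$, there is a continuum of twins accumulating at $V$.
\end{enumerate}
In particular, a placement is globally observable if and only if it has no nontrivial stable splitting, and this can be decided in polynomial time.
\end{thm}

The last sentence of (b) shows that the ambiguity is not caused by unphysical parameters. It occurs for lines with positive resistance, reactance and charging, at a nearly flat voltage profile.

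A placement is \emph{topologically observable} if, for a.e.\ $w$, the only vector $x$ with $Hx=0$ that vanishes at the PMU buses is $x=0$. This is the classical notion \cite{KCD}. A power meter, null or not, is \emph{critical} if deleting it destroys this property.

\begin{cor}\label{corcrit}
A topologically observable placement that satisfies Assumption \ref{asm} and has no critical power meter is globally observable.
\end{cor}
\begin{proof}
Suppose that $P$ is nontrivial and stable. Then $\sigma(P)\le 0$ gives $a(P)\le n(P)-1$. The vectors that are constant on islands and vanish on the root form a space of dimension $n(P)-1\ge1$, on which the rows of $H$ for inactive meters vanish. After at most one meter is deleted, $H$ therefore has a nonzero kernel vector in this space. This contradicts the hypothesis.
\end{proof}

We prove Theorem \ref{mainthm} by first excluding twins and then constructing them. Both parts use the three lemmas below, whose proofs are in Appendices \ref{applin} and \ref{apppar}. Dimensions are real unless stated otherwise. We use one fact from real algebraic geometry \cite{BCR}. If $X$ is semialgebraic, then almost every fiber of a semialgebraic map $X\to\R^k$ has dimension at most $\dim X-k$. A negative dimension means that the set is empty.

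\begin{lem}\label{lemlin}
Fix a partition of $\mc N$ into islands and a set $B$ of crossing meters. Let $\Gamma$ be a semialgebraic set of complex vectors with pairwise distinct entries, indexed by a family of islands that includes those touched by $B$. For a.e.\ $w$, the set $\{c\in\Gamma:(Hc)_B=0\}$ has dimension at most $\dim\Gamma-2|B|$.
\end{lem}

\begin{lem}\label{lemrank}
Label the islands of a partition rigid or free in any way, and let $B$ be sparse. Let $\mc T$ be the real space of vectors that are constant on islands and purely imaginary on rigid islands. For a.e.\ $w$, the map $x\mapsto(Hx)_B$ sends $\mc T$ onto $\C^B$.
\end{lem}

In particular, the rows $B$ of $H$ are linearly independent on the vectors that are constant on islands. Labeling all islands free shows that this independence holds whenever $|B'|\le n(B')-1$ for all nonempty $B'\subseteq B$. We also note the following consequence:
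\begin{itemize}
\item[$(\dagger)$] If $B$ is sparse and contains all crossing null meters, then the rows $B\cup\mc Z$ of $H$ are independent for a.e.\ $w$.
\end{itemize}
Indeed, the remaining null rows vanish on vectors that are constant on islands, so a dependency can involve null rows only. These are independent for a.e.\ $w$ because $\mc Z\ne\mc N$.

\begin{lem}\label{lempar}
Let $B$ be a set of non-null power meters located at buses without voltage meters.
\begin{enumerate}
\item[(i)] Suppose that the rows $B\cup\mc Z$ of $H$ have rank at least $|B\cup\mc Z|-1$ for a.e.\ $w$. Then the preimage of any measure zero set under $\omega\mapsto(w,t_B)$ has measure zero.
\item[(ii)] Suppose that these rows are independent for a.e.\ $w$. Then, for a.e.\ $y$, every neighborhood of $(y,0,\one)$ is mapped onto a neighborhood of $(y,0)$.
\end{enumerate}
\end{lem}
The lemma always applies to $B=\emptyset$. Hence a property of a.e.\ $w$ holds for a.e.\ $\omega$.

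\subsection{Excluding twins}
\begin{prop}\label{propex}
For a.e.\ $\omega$, the splitting of every solution is stable, and only finitely many solutions have a splitting with $\sigma=0$.
\end{prop}
\begin{proof}
There are finitely many splittings, so we may fix one, $Q$, and consider the solutions with splitting $Q$. Such a solution satisfies $(Hc)_m=0$ for each linear meter. For each nonlinear meter it satisfies
\begin{equation}\label{tsolve}
t_m=(Hc)_m/\varphi(c_{i(m)}).
\end{equation}

\emph{Case 1: (S2) fails for a set $B$.} The equations $(Hc)_B=0$ are invariant under $c\mapsto\lambda c+\mu\one$. We may therefore normalize two of the $n(B)\ge2$ values of $c$ to $0$ and $1$. The normalized vectors form a set of dimension $2(n(B)-2)<2|B|$. By Lemma \ref{lemlin}, for a.e.\ $w$ none of them satisfies the equations.

\emph{Case 2: (S1) fails.} List the active meters with the linear ones first, and take the shortest initial segment that is not sparse. It contains a nonempty set $B$ with $2|B|\ge\delta(B)$. Write $B=B_1\cup B_2$, where $B_1$ is linear and $B_2$ is nonlinear.

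Lemma \ref{lempar}(i) applies to $B_2$. This is clear if $B_2$ is empty. Otherwise, the segment without its last meter is sparse and contains all crossing null meters, so $(\dagger)$ gives the required rank.

Equations \eqref{ratio} are invariant under multiplication of $c$ by a number of modulus one. So we may restrict $c$ to the islands touched by $B$ and make one of its values real and positive. The resulting vectors lie in a semialgebraic set $\Gamma$ of dimension $\delta(B)-1$. Their entries are distinct and nonzero, and they have modulus one exactly on the rigid islands. By Lemma \ref{lemlin}, for a.e.\ $w$ the equations of $B_1$ cut $\Gamma$ down to dimension at most
\[
\delta(B)-1-2|B_1|<2|B_2| .
\]
If $B_2=\emptyset$, nothing remains. Otherwise, the image of what remains under \eqref{tsolve} has measure zero in $\C^{B_2}$. In both cases, the pairs $(w,t_{B_2})$ that admit a solution with splitting $Q$ lie in a semialgebraic set of measure zero. By Lemma \ref{lempar}(i), the corresponding $\omega$ have measure zero.

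\emph{Case 3: $Q$ is stable and $\sigma(Q)=0$.} Let $B_1$ and $B_2$ be the linear and the nonlinear active meters. The vectors of $\Gamma_Q$ with splitting $Q$ form a set of dimension $2|B_1|+2|B_2|$. For a.e.\ $w$, the equations of $B_1$ leave a set of dimension at most $2|B_2|$. On this set, the map \eqref{tsolve} has a finite fiber over a.e.\ $t_{B_2}$. By $(\dagger)$, Lemma \ref{lempar}(i) applies and gives finiteness for a.e.\ $\omega$.
\end{proof}

\subsection{Constructing twins}
For a splitting $P$ with set of active meters $B$, define $F:\Gamma_P\to\C^B$ by
\[
F(c)_m=(Hc)_m-t_m\varphi(c_{i(m)}).
\]
Every zero of $F$ is a solution. Suppose that $\sigma(P)=0$ and that, for one value of $\omega$, $F$ has a zero $c\ne\one$ with invertible derivative. By the implicit function theorem, $V$ then has a twin for all nearby $\omega$. We say that $P$ is \emph{ambiguous} if such values of $\omega$ exist arbitrarily close to $(y,0,\one)$ for a.e.\ $y$, and hence for every $y$.

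Consider first a splitting with $r(P)=1$ and $\sigma(P)=0$ whose active meters are sparse. There are $n(P)-1$ active meters and as many free islands. Let $K$ be the square matrix of $x\mapsto(Hx)_B$ on the vectors that are constant on islands and vanish on the root. Since $H\one=0$, Lemma \ref{lemrank} shows that $K$ is invertible for a.e.\ $w$.

\begin{lem}\label{lemlow}
In this situation, suppose that a nonlinear meter $m$, located in the island $W$, satisfies $(K^{-1})_{W,m}\ne0$ for a.e.\ $w$. Then $P$ is ambiguous.
\end{lem}
\begin{proof}
Fix a generic $y$ and a small $\tau\in\C\setminus\{0\}$. By $(\dagger)$ and Lemma \ref{lempar}(ii), there is an $\omega$ near $(y,0,\one)$ with $w=y$, $t_m=\tau$, and $t_{m'}=0$ for all other nonlinear meters $m'$. Let $e_m$ be the unit vector of $m$, and put $v=K^{-1}e_m$ and $\theta=\tau v_W$. Then
\[
F(c)=K(c-\one)-\tau\varphi(c_W)e_m .
\]
The number $u=-\bar\theta/(1+\theta)$ satisfies $u-1=\theta\varphi(u)$, and $u\neq1$ for small $\tau$. Hence
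\[
c=\one+(u-1)v/v_W
\]
is a zero of $F$ different from $\one$. Its entries are nonzero for all small $\tau$ outside a finite set.

A vector $\xi$ in the kernel of the derivative at $c$ is a multiple of $v$ and satisfies $(1+\theta)\xi_W=-\theta\,\overline{\xi_W}/\bar u^2$. If $\xi_W\ne0$, taking moduli gives $|\theta|=|1+\theta|$, which fails for small $\tau$. So $\xi=0$.
\end{proof}

\begin{prop}\label{propcon}
Let $P$ be a nontrivial stable splitting. If $\sigma(P)<0$, then for a.e.\ $\omega$ there is a continuum of solutions through $\one$. If $\sigma(P)=0$, then $P$ is ambiguous.
\end{prop}
\begin{proof}
Write $n,r,a$ for $n(P),r(P),a(P)$, and let $B$ be the set of active meters.

\emph{Case 1: $\sigma(P)<0$.} At $\omega=(y,0,\one)$ we have $w=y$ and $t=0$. The derivative of $F$ at $\one$ is then $x\mapsto(Hx)_B$ on the vectors of $\mc T$ that vanish on the root. These vectors and $\jj\one$ span $\mc T$, and $H\one=0$. So the derivative is onto for a.e.\ $y$, by Lemma \ref{lemrank}. Its entries are rational in $\omega$, so it is onto for a.e.\ $\omega$. The zeros of $F$ near $\one$ then form a manifold of dimension $-\sigma(P)>0$.

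\emph{Case 2: $\sigma(P)=0$ and $r=1$.} For $B'\subseteq B$, let $f(B')$ be the number of free islands it touches. By (S1), a nonempty $B'$ has $|B'|\le f(B')$, with equality only if it touches the root. Equality holds for $B$, since $|B|=n-1$. Take an inclusion-minimal nonempty $B_0$ with $|B_0|=f(B_0)$. Then $|B_0|=n(B_0)-1$, so by (S2) it contains a nonlinear meter $m$. Let $W$ be the free island in which $m$ is located.

Merge $W$ into the root. By minimality, each nonempty $B'\subseteq B_0\setminus\{m\}$ has $|B'|\le f(B')-1$, and it touches at least $f(B')$ islands after the merge. By Lemma \ref{lemrank}, for a.e.\ $w$ the rows $B_0\setminus\{m\}$ are independent on the vectors that are constant on islands and vanish on $W$ and the root. They therefore form an invertible matrix on the $|B_0|-1$ free islands other than $W$ touched by $B_0$.

If $v=K^{-1}e_m$ had $v_W=0$, it would thus vanish on every island touched by $B_0$. This contradicts $(Kv)_m=1$. Hence Lemma \ref{lemlow} applies.

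\emph{Case 3: $\sigma(P)=0$ and $r\ge2$.} Since $2a=2n-r-1$, the number $r$ is odd, so $r\ge3$. Fix a generic $y$. Let $\Lambda$ be the complex space of vectors $x$ that are constant on islands and satisfy $(H(y)x)_B=0$. By Lemma \ref{lemrank}, $\Lambda$ has complex dimension $n-a=(r+1)/2$, and $\Lambda\cap\mc T$ has real dimension $2n-r-2a=1$. Hence
\begin{equation}\label{lamT}
\Lambda\cap\mc T=\jj\R\one .
\end{equation}
In particular, no nonzero vector of $\Lambda$ vanishes on all rigid islands. So
\[
\psi([x])=\Big(\frac{|x_W|^2}{\sum_{W'\text{ rigid}}|x_{W'}|^2}\Big)_{W\text{ rigid}}
\]
is a smooth map from the projective space of $\Lambda$ to the affine hyperplane of $\R^r$ where the coordinates sum to one. Both spaces have dimension $r-1\ge2$. The domain is compact without boundary, and $\psi$ is not onto. Therefore every regular value of $\psi$ has an even number of preimages \cite[\S4]{Milnor}.

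In the chart where $x=1$ on the root, $\psi$ agrees, up to a diffeomorphism of the target, with the map that lists $|x_W|^2$ over the other rigid islands. By \eqref{lamT}, its derivative at $\one$ is invertible. So a small neighborhood of $[\one]$ is mapped onto an open set. By Sard's theorem, this set contains a regular value that avoids the images of all the hyperplanes $x_W=0$.

We obtain distinct regular points $x^0,x^1\in\Lambda$, with $x^0$ near $\one$. Both have nonzero entries and equal $1$ on the root, and $|x^0_W|=|x^1_W|$ on rigid islands.

Now take admittances $y$, no charging, and $V=x^0$. Then $I_m(V)=(H(y)x^0)_m=0$ for every power meter, so $V$ is a state and $t=0$. By \eqref{ident},
\[
F(c)_m=V_{i(m)}\big(H(y)(cV)\big)_m ,
\]
where $cV$ is the entrywise product. Thus the entrywise quotient $c=x^1/x^0$ is a zero of $F$ in $\Gamma_P$, and $c\ne\one$. Multiplication by $V$ identifies the kernel of the derivative of $F$ at $c$ with that of $\psi$ at $x^1$, which is zero. So $P$ is ambiguous.
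\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If $P^*$ is trivial, it is the only stable splitting by Lemma \ref{lemmerge}. Proposition \ref{propex} then leaves only the solution $\one$. If $\sigma(P^*)=0$, every stable splitting has $\sigma=0$ by Lemma \ref{lemmerge}, and Proposition \ref{propex} gives finiteness. The existence statements in (b) and (c) follow from Proposition \ref{propcon} applied to $P^*$.
\end{proof}

\section{Solving the sparsest unobservable attacks}\label{secmin}
\subsection{Main result}
Theorem \ref{mainthm} tests any given set of attacked meters. We now minimize over such sets. Throughout this section $\mc Z=\emptyset$, the placement is globally observable, and some bus has no PMU.

Call a splitting \emph{plain} if the root is its only rigid island and all power meters are located in the root. Define
\begin{align*}
\sigma_1&=\min\{\sigma(P):P\text{ is nontrivial}\},\\
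\sigma_2&=\min\{\sigma(P):P\text{ is not plain}\},
\end{align*}
with $\min\emptyset=\infty$. By Lemma \ref{lemmerge} and Theorem \ref{mainthm}, $0\le\sigma_1\le\sigma_2$.

\begin{thm}\label{attackthm}
Under Assumption \ref{asm} and the conditions above,
\[
\alpha_0=\Big\lfloor\frac{\sigma_1}{2}\Big\rfloor+1,\qquad
\alpha=\min\Big\{\alpha_0,\ \max\Big\{1,\Big\lceil\frac{\sigma_2}{2}\Big\rceil\Big\}\Big\}.
\]
Both numbers, and sets of meters attaining them, can be found in polynomial time.
\end{thm}

In particular, $\alpha_0-1\le\alpha\le\alpha_0$. A large attack saves at most one meter over a small one. Let $\alpha_{\rm DC}$ be the least number of power meters whose deletion leaves a placement that is not topologically observable. Corollary \ref{corcrit} gives
\begin{equation}\label{dcbound}
\alpha\ge\alpha_{\rm DC}-1 .
\end{equation}

\subsection{Upper bounding the minimum sparsity}
Deleting a meter lowers $\sigma(P)$ by two if the meter is active in $P$, and leaves it unchanged otherwise. A nontrivial $P$ has $d(P)\ge1$, so it has at least $\lfloor\sigma(P)/2\rfloor+1$ active meters. This is exactly the number of deletions needed to make $\sigma(P)$ negative. By Lemma \ref{lemmerge}, case (c) of Theorem \ref{mainthm} occurs precisely when some splitting has negative surplus. This proves the formula for $\alpha_0$, and also $\alpha\le\alpha_0$.

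The second term in the formula for $\alpha$ is smaller than $\alpha_0$ only when $\sigma_2=\sigma_1=2q$ with $q\ge1$. In that case, let $P$ attain $\sigma_2$ and put $n=n(P)$. We show that $q$ deletions suffice.

\emph{Case 1: $r(P)\ge2$.} Delete any $q$ active meters, so that the surplus of $P$ becomes zero, and run Algorithm 1 from $P$. By Lemma \ref{lemmerge}, the output has $r\ge2$ or $\sigma<0$. It is a nontrivial stable splitting, and Theorem \ref{mainthm} applies.

\emph{Case 2: $r(P)=1$.} There are $n-1+q$ active meters. Since $P$ is not plain, one of them, $m$, is located in a free island $W$.

Every set of at most $n-1$ active meters is sparse. Otherwise, it has a nonempty subset $B$ with $n(B)\le|B|\le n-1$. Merging the islands touched by $B$ into one rigid island leaves a nontrivial splitting. It also lowers $\sigma$ by at least $2|B|-(\delta(B)-1)\ge1$, which contradicts $\sigma(P)=\sigma_1$.

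Choose a set $B_1$ of $n-1$ active meters other than $m$. Its matrix $K_1$, defined as before Lemma \ref{lemlow}, is invertible for a.e.\ $w$. So there is an $m'\in B_1$ with $(K_1^{-1})_{W,m'}\ne0$ for a.e.\ $w$. Keep the meters $(B_1\setminus\{m'\})\cup\{m\}$, with matrix $K$, and delete the other $q$ active meters.

Column $m$ of $K^{-1}$ and column $m'$ of $K_1^{-1}$ both span the kernel of the rows $B_1\setminus\{m'\}$. Hence $(K^{-1})_{W,m}\ne0$ for a.e.\ $w$. By Lemma \ref{lemlow}, the reduced placement is not globally observable.

\subsection{Lower bounding the minimum sparsity}
Suppose that deleting $A$ destroys global observability. Then $|A|\ge1$, and by Theorem \ref{mainthm} the reduced placement has a nontrivial stable splitting $P$. Let $\sigma(P)$ and $a(P)$ refer to the original placement. Stability gives $\sigma(P)-2|A|\le0$.

If $P$ is not plain, it follows that $|A|\ge\lceil\sigma_2/2\rceil$. If $P$ is plain, all its active meters are linear, and (S2) gives $a(P)-|A|\le n(P)-2$. Since $d(P)=2(n(P)-1)$, we get $|A|\ge\sigma(P)/2+1\ge\alpha_0$. This proves the formula for $\alpha$.

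\subsection{Computing the minimum sparsity}
We use the following standard result on Dilworth truncation \cite[Chs.~45, 48, 49]{Schrijver}. Let $g$ be a function on the nonempty subsets of a finite set, given by a value oracle, with
\begin{equation}\label{super}
g(X)+g(Y)\le g(X\cap Y)+g(X\cup Y)
\end{equation}
whenever $X\cap Y\ne\emptyset$. Let $\hat g(S)$ be the maximum of $\sum_W g(W)$ over the partitions of $S$, with $\hat g(\emptyset)=0$. Then $\hat g$ is supermodular and can be evaluated in polynomial time. Moreover, a supermodular function given by a value oracle can be maximized in polynomial time.

Contract the PMU buses into one element $0$, and call the resulting ground set $\mc N'$. For $W\subseteq\mc N'$, let $e(W)$ count the power meters all of whose lines have both ends in $W$. Put $g(W)=2e(W)+1$, except that $g(\{i\})=2$ when $i$ has no voltage meter. The function $e$ is supermodular, and raising the values of singletons preserves \eqref{super} for intersecting sets.

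Since $\mc Z=\emptyset$, breaking a free island into free single buses changes no meter's activity and does not increase $\sigma$. Relabeling a rigid single bus without a voltage meter as free decreases $\sigma$. For $\sigma_1$ it is therefore enough to consider splittings whose free islands are exactly the singletons without voltage meters. For these,
\[
\sigma(P)=2e(\mc N')+1-\sum_{W\in P}g(W).
\]
The best such splitting that separates a given bus $u$ from $0$ is found by maximizing the supermodular function $\hat g(S)+\hat g(\mc N'\setminus S)$ over sets $S$ with $0\in S$ and $u\notin S$. A similar device is used in \cite{BBM}. Trying every $u$ gives $\sigma_1$.

A splitting that is not plain has one of two features.
\begin{itemize}
\item A bus $u$ with a power meter lies in a free island. Then $u$ has no voltage meter, and the best value of $\sum_W g(W)$ is $2+\hat g(\mc N'\setminus\{u\})$.
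\item A bus $u$ lies in a rigid island other than the root. This is handled by setting $g(\{u\})=1$ and separating $u$ from $0$ as above.
\end{itemize}
Trying every $u$ in both cases gives $\sigma_2$.

An optimal set for $\alpha_0$ consists of any $\alpha_0$ active meters of a splitting that attains $\sigma_1$. An optimal set for $\alpha$ is found by repeatedly deleting a meter that lowers $\alpha$ by one, until Algorithm 1 reports that observability is lost. This completes the proof of Theorem \ref{attackthm}.

\section{Examples}\label{secex}
\subsection{A single line}
Take two buses, with a PMU at bus 1. A flow meter at bus 1 violates (S2) in $P_0$, so the state is unique. If the meter is moved to bus 2, then $P_0$ is stable with $\sigma=0$. This is case (b), and the twin in Lemma \ref{lemlow} is the familiar low voltage solution. The DC model does not distinguish these two placements.

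With injection meters at both buses instead, $\sigma_1=\sigma_2=2$. Hence $\alpha=1$ and $\alpha_0=\alpha_{\rm DC}=2$, so \eqref{dcbound} is sharp.

\subsection{A complete network}
Take the complete graph on $N\ge3$ buses, with a PMU at one bus, voltmeters at all others, and injection meters at $k$ buses. In a nontrivial splitting every island is rigid, and every power meter touches every island. Theorem \ref{mainthm} gives a unique state if $2k\ge N$, a finite ambiguity if $2k=N-1$, and a continuum otherwise. Topological observability requires $k\ge N-1$, about twice as many meters.

For $k=N-1$ we have $\alpha_{\rm DC}=1$, whereas $\sigma_1=\sigma_2=N-1$ and $\alpha=\lceil(N-1)/2\rceil$. The DC model can thus understate the cost of an exactly unobservable attack by a factor of about $N/2$.

\section{Conclusion}\label{secconc}
We have characterized the meter placements that determine the state of a generic AC power network globally. The only obstruction is a nontrivial stable splitting, and one can be found in polynomial time when it exists. We have also obtained the exact minimum sparsity of unobservable data attacks, both small and large, together with a polynomial time algorithm.

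The results concern exact readings, paired active and reactive measurements, and generic $\pi$ model lines. They do not quantify robustness to noise, and the twins in case (b) may be far from nominal voltage. Theorem \ref{attackthm}, unlike Theorem \ref{mainthm}, excludes zero injection constraints and fully metered buses without voltage meters. Unpaired measurements, transformer taps and dynamic models are not treated here.

\appendices
\section{Proof of Lemma \ref{lemmerge}}\label{appmerge}
We begin with a counting fact. Let $W$ be an island of a labeled partition coarser than $P$, and let $X$ be a nonempty family of islands of $P$ contained in $W$. If a set $B$ is sparse in $P$ and touches only islands of $X$, then
\begin{equation}\label{count}
2|B|\le\sum_{U\in X}\delta(U)-\delta(W).
\end{equation}
If $W$ is free, all islands of $X$ are free and the sum is even. With this observation, \eqref{count} is clear for empty $B$ and follows from sparsity otherwise.

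\emph{Surplus.} In either step, the meters of $B$ become inactive and no meter becomes active. Suppose that $B$ touches $\rho$ rigid islands. Step 1 lowers $d$ by
\[
2(n(B)-1)-\max\{\rho-1,0\}\le2|B|-\max\{\rho-1,0\}.
\]
So it does not increase $\sigma$, and it decreases $\sigma$ if it decreases $r$. Step 2 lowers $d$ by $\delta(B)-1<2|B|$, so it always decreases $\sigma$.

\emph{Running time.} Each step lowers $d$ by at least one, so there are at most $2N$ steps. To test (S1), fix an active meter $m$. Form a bipartite graph with three copies of $m$, two copies of every other active meter, and $\delta(W)$ copies of each island $W$, in which meters are joined to the islands they touch. By Hall's theorem, (S1) holds if and only if, for every $m$, some matching covers all copies of meters.

Condition (S2) is tested in the same way, with three copies of $m$, one copy of every other active linear meter, and one copy of each island. A minimal violating set is obtained by discarding meters one at a time, as long as some violation remains.

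\emph{Finest stable splitting.} Let $Q$ be stable and coarser than the current splitting. We show that it is also coarser than the next one. Let $W_1,\ldots,W_p$ be the islands of $Q$ touched by the chosen set $B$. Let $B_h$ be the meters of $B$ that are located in $W_h$ and inactive in $Q$. The remaining meters of $B$ form a set $B^\circ$, which is active in $Q$.

In Step 1 we must show that $p=1$. If $p\ge2$, each $B_h$ is a proper subset of $B$. By minimality, $|B_h|\le n_h-1$, where $n_h$ counts the current islands in $W_h$ touched by $B$. Hence $|B^\circ|\ge p-1\ge1$. The meters of $B^\circ$ are linear in $Q$ and touch at most $p$ of its islands. This contradicts (S2) for $Q$.

In Step 2 we must show that $p=1$ and that $W_1$ is rigid. Suppose not. Then each $B_h$ is a proper subset of $B$. This is clear if $p\ge2$. If $p=1$ and $W_1$ is free, then $B$ touches only free islands, so $|B|\ge n(B)$. As (S2) holds at this step, $B$ contains a nonlinear meter, and that meter stays active in $Q$.

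By minimality, each $B_h$ is sparse. Summing \eqref{count} over $h$ and using $2|B|\ge\delta(B)$ gives $2|B^\circ|\ge\sum_h\delta(W_h)$. This contradicts (S1) for $Q$. By induction from $P_0$, every stable splitting is coarser than $P^*$.

\emph{Minimum surplus.} Given any splitting, Algorithm 1 produces a stable $Q$ whose surplus is no larger, and $Q$ is coarser than $P^*$. Group the meters that are active in $P^*$ but not in $Q$ according to the island of $Q$ containing them. Applying \eqref{count} to every island of $Q$ gives
\[
2\big(a(P^*)-a(Q)\big)\le d(P^*)-d(Q),
\]
that is, $\sigma(P^*)\le\sigma(Q)$. \hfill$\square$

\section{Proofs of Lemmas \ref{lemlin} and \ref{lemrank}}\label{applin}
\begin{proof}[Proof of Lemma \ref{lemlin}]
A crossing flow meter imposes $w_l(c_i-c_k)=0$ with $c_i\ne c_k$, which fails for $w_l\ne0$. So we may assume that $B$ consists of injection meters, and we identify them with their buses. Let $G^\circ$ be the graph formed by the lines that join different islands and have an end in $B$. Every bus of $B$ lies on such a line.

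\emph{Case 1: some component $C$ of $G^\circ$ has all its buses in $B$.} For each island $W$ that meets $C$, add the equations of the buses in $C\cap W$. The resulting equations say that $c$ is annihilated by the weighted Laplacian of the multigraph obtained from $C$ by contracting each set $C\cap W$. This multigraph is connected and has at least two vertices. By the matrix tree theorem, for a.e.\ $w$ the kernel of its Laplacian consists of the constant vectors. Since the entries of $c$ are distinct, there is no solution in $\Gamma$.

\emph{Case 2: there is no such component.} Fix $c\in\Gamma$ and regard $(Hc)_B$ as a linear function of $w$. Its matrix consists of the rows $B$ of the incidence matrix of $G^\circ$, with columns scaled by the nonzero numbers $c_i-c_k$, together with zero columns. Every component of $G^\circ$ has a bus outside $B$, so these rows are independent. The set of pairs $(c,w)$ with $(Hc)_B=0$ therefore has dimension $\dim\Gamma+2L-2|B|$. Projecting it to $w\in\C^L$ proves the claim.
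\end{proof}

\begin{proof}[Proof of Lemma \ref{lemrank}]
The level sets of a vector $x\in\mc T$ form a coarser partition $Q$. Label an island of $Q$ rigid if it contains a rigid island, and free otherwise. The vectors of $\mc T$ with a given $Q$ form a semialgebraic set of dimension $D=\sum_{W\in Q}\delta(W)$.

Let $B^\circ$ be the meters of $B$ that are crossing in $Q$. Summing \eqref{count} over the islands of $Q$ gives $2|B\setminus B^\circ|\le\dim\mc T-D$. By Lemma \ref{lemlin}, for a.e.\ $w$ the kernel vectors with partition $Q$ form a set of dimension at most
\[
D-2|B^\circ|\le\dim\mc T-2|B| .
\]
There are finitely many $Q$. So the kernel has dimension at most $\dim\mc T-2|B|$, and the map is onto.
\end{proof}

\section{Proof of Lemma \ref{lempar}}\label{apppar}
Put $E=B\cup\mc Z$. We use $(w,b,V)$ as coordinates in place of $(y,b,V)$, for the moment without imposing the zero injection constraints. For a meter $m$ at bus $i$,
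\begin{equation}\label{tform}
t_m=\sum_{(l,i)\in T(m)}\Big[w_l\Big(\frac{V_i}{V_k}-1\Big)+\jj b_lV_i^2\Big].
\end{equation}
This is holomorphic in $V$. Let $J$ be the derivative of $t_E$ with respect to $\log V$, at fixed $w$ and $b$. At $b=0$ and $V=\one$ we have $t=0$, and $J=H_E$, the rows $E$ of $H$.

The states are given by $t_{\mc Z}=0$. For generic $w$, the vector $\omega$ is a coordinate system on this set near $(w,0,\one)$. Wherever $J$ is onto in such a neighborhood, $(w,b,V)\mapsto(w,t_E)$ is a submersion. Its restriction to $t_{\mc Z}=0$ is then a submersion $\omega\mapsto(w,t_B)$.

If the rows $E$ are independent, $J$ is onto at $(w,0,\one)$, and (ii) follows. A rational map that is a submersion at one point is a submersion a.e., and its preimages of measure zero sets have measure zero. To prove (i), it therefore remains to find one such point when the left kernel of $H_E$ is spanned by a single vector $\lambda\neq0$. Fix a generic $w$.

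Let $U$ be the span of the indicator vectors of the sets $T(m)$, $m\in E$. These are vectors indexed by terminals. By Assumption \ref{asm}, $E$ does not contain the injection meter and all the flow meters of a bus. So the indicator vectors are linearly independent.

A vector lies in $U$ exactly when, at each bus, it takes a common value on the terminals that have no flow meter in $E$, and this value is zero if $E$ has no injection meter there. Hence $U$ is closed under entrywise squaring.

Let $u\in U$ be the nonzero vector with coefficients $\lambda$. Then
\begin{equation}\label{uform}
\lambda^TH_Ex=\sum_{l=\{i,k\}}w_l(u_{l,i}-u_{l,k})(x_i-x_k).
\end{equation}
We claim that $u_{l,i}+u_{l,k}\ne0$ for some line. Otherwise, the nonzero vector $u^2\in U$ takes equal values at the two ends of every line. By the identity \eqref{uform} applied to $u^2$, its coefficients also lie in the left kernel of $H_E$. So $u^2$ is a nonzero multiple of $u$. The values of $u$ at the two ends of each line are then both equal and opposite, which forces $u=0$. This proves the claim.

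Give such a line $l$ the charging $b_l=\varepsilon$, and give all other lines none. By the implicit function theorem, there is a solution $V(\varepsilon)$ of $t_{\mc Z}=0$ that tends to $\one$ as $\varepsilon\to0$. Along it, $J\to H_E$. The first term of \eqref{tform} is invariant under scaling of $V$, so
\[
\frac{J\one}{2\jj\varepsilon}\to s,
\]
where $s_m=1$ if $m$ covers a terminal of $l$ and $s_m=0$ otherwise. Since $\lambda^Ts=u_{l,i}+u_{l,k}\ne0$, the matrix $[H_E\ \ s]$ has full row rank. The same then holds for $[J\ \ J\one/(2\jj\varepsilon)]$ when $\varepsilon\ne0$ is small. This matrix has the same column space as $J$, so $J$ is onto. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Liu} Y. Liu, P. Ning, and M. K. Reiter, ``False data injection attacks against state estimation in electric power grids,'' \emph{ACM Trans. Inf. Syst. Secur.}, vol. 14, no. 1, 2011.
\bibitem{KCD} G. R. Krumpholz, K. A. Clements, and P. W. Davis, ``Power system observability: A practical algorithm using network topology,'' \emph{IEEE Trans. Power App. Syst.}, vol. PAS-99, no. 4, 1980.
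\bibitem{AE} A. Abur and A. G\'omez Exp\'osito, \emph{Power System State Estimation: Theory and Implementation}. Marcel Dekker, 2004.
\bibitem{Kosut} O. Kosut, L. Jia, R. J. Thomas, and L. Tong, ``Malicious data attacks on the smart grid,'' \emph{IEEE Trans. Smart Grid}, vol. 2, no. 4, 2011.
\bibitem{Hend} J. M. Hendrickx, K. H. Johansson, R. M. Jungers, H. Sandberg, and K. C. Sou, ``Efficient computations of a security index for false data attacks in power networks,'' \emph{IEEE Trans. Autom. Control}, vol. 59, no. 12, 2014.
\bibitem{ZGP} Y. Zhao, A. Goldsmith, and H. V. Poor, ``Minimum sparsity of unobservable power network attacks,'' arXiv:1610.06068, 2016.
\bibitem{Bhela} S. Bhela, V. Kekatos, and S. Veeramachaneni, ``Smart inverter grid probing for learning loads: Part I -- Identifiability analysis,'' arXiv:1806.08834, 2018.
\bibitem{Katanic} M. Katani\'c, J. Lygeros, and G. Hug, ``Recursive dynamic state estimation for power systems with an incomplete nonlinear DAE model,'' arXiv:2305.10065, 2023.
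\bibitem{ZML} Y. Zhang, R. Madani, and J. Lavaei, ``Conic relaxations for power system state estimation with line measurements,'' arXiv:1704.00133, 2017.
\bibitem{ZLB} R. Y. Zhang, J. Lavaei, and R. Baldick, ``Spurious local minima in power system state estimation,'' \emph{IEEE Trans. Control Netw. Syst.}, vol. 6, no. 3, 2019.
\bibitem{Li} X. Li, C. Xiao, J. Cohen, A. Elyashar, Y. Weng, and R. Puzis, ``From cycle space to cycle manifold: Limits and achievability of blind false data injection attacks,'' arXiv:2609.10631, 2026.
\bibitem{Hug} G. Hug and J. A. Giampapa, ``Vulnerability assessment of AC state estimation with respect to false data injection cyber-attacks,'' \emph{IEEE Trans. Smart Grid}, vol. 3, no. 3, 2012.
\bibitem{Jin} M. Jin, J. Lavaei, and K. H. Johansson, ``Power grid AC-based state estimation: Vulnerability analysis against cyber attacks,'' \emph{IEEE Trans. Autom. Control}, vol. 64, no. 5, 2019.
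\bibitem{Jovicic} A. Jovicic and G. Hug, ``Linear state estimation and bad data detection for power systems with RTU and PMU measurements,'' \emph{IET Gener. Transm. Distrib.}, vol. 14, 2020.
\bibitem{Hendrickson} B. Hendrickson, ``Conditions for unique graph realizations,'' \emph{SIAM J. Comput.}, vol. 21, no. 1, 1992.
\bibitem{JJ} B. Jackson and T. Jord\'an, ``Connected rigidity matroids and unique realizations of graphs,'' \emph{J. Combin. Theory Ser. B}, vol. 94, no. 1, 2005.
\bibitem{BCE} R. Balan, P. Casazza, and D. Edidin, ``On signal reconstruction without phase,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 20, no. 3, 2006.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{Milnor} J. W. Milnor, \emph{Topology from the Differentiable Viewpoint}. Univ. Press of Virginia, 1965.
\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
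\bibitem{BBM} M. Ba\"iou, F. Barahona, and A. R. Mahjoub, ``Separation of partition inequalities,'' \emph{Math. Oper. Res.}, vol. 25, no. 2, 2000.
\end{thebibliography}
\end{document}
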